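# A short proof of Houdayer's classification of type III₁ factors built from ergodic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Houdayer proved that if a type III₁ factor $P$ has full core, then $(L^\infty(X)\otimes P)\rtimes_{\gamma\otimes\sigma}\mathbb R$ remembers both $P$ and the ergodic flow $\gamma$. We give a short proof that uses neither the uniqueness of McDuff decompositions, nor the intertwining and unitary conjugacy theorems behind it, nor hyperfiniteness. An isomorphism gives two tensor decompositions of the same core. We show that the left action of one full tensor factor and the right action of the other generate a type I factor. The standard Hilbert space therefore splits, and the flow can be read off from the splitting.

## 1. Introduction

Von Neumann algebras have separable preduals, measure spaces are standard and σ-finite, flows are continuous, and $\otimes$ between von Neumann algebras is their von Neumann tensor product.

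Let $P$ be a type III₁ factor, $\sigma$ the modular flow of a faithful normal semifinite weight $\varphi$ on $P$, and $N=P\rtimes_\sigma\mathbb R$ its core. Let $\gamma$ be a free, ergodic, measure-preserving flow on $(X,\mu)$, with $\mu$ finite or infinite. Put
$$A=L^\infty(X),\qquad M(\gamma,P)=(A\otimes P)\rtimes_{\gamma\otimes\sigma}\mathbb R .$$
Two flows are *conjugate* if an isomorphism of the underlying von Neumann algebras intertwines them.

**Theorem (Houdayer [H]).** *Let $P_1,P_2$ be type III₁ factors with full cores, and let $\gamma^1,\gamma^2$ be free, ergodic, measure-preserving flows. Then the $M(\gamma^i,P_i)$ are type III₁ factors. They are isomorphic if and only if $P_1\cong P_2$ and $\gamma^1$ is conjugate to $\gamma^2$.*

The main theorem of [H], Theorem 0.3, is the case where $P_1=P_2$ has core $L(\mathbb F_\infty)\otimes \mathrm B(\ell^2)$ with Rădulescu's trace-scaling flow. The statement above is its general form, [H, Theorem 2.1]. The notations are matched in Section 5.

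### Previous proofs

The proof in [H] identifies the core of $M(\gamma,P)$ with $Q\otimes N$, where $Q=A\rtimes_\gamma\mathbb R$. It then takes four steps before concluding by Takesaki duality.

1. It invokes the hyperfiniteness of $Q$.
2. It cuts to a II₁ corner and applies Popa's unique McDuff decomposition theorem [P, Theorem 5.1]. That theorem combines a spectral gap argument with the unitary conjugacy theorem of Ozawa and Popa [OP, Proposition 12]. The latter extracts a partial isometry from a bimodule, adjusts its supports, and patches copies of it into a unitary after amplification.
3. It lifts the conclusion to type II∞ using matrix units.
4. It slices the resulting cocycle, chooses implementing unitaries, and corrects them to a cocycle.

Houdayer, Marrakchi and Verraedt extended Popa's theorem to all types [HMV, Theorem E], using type III intertwining theory. Isono and Marrakchi [IM, Lemma 5.2] gave a conceptual form of the spectral gap step, based on [BMO, Proposition 3.2]. These approaches still pass through Popa's intertwining theorem and a version of [OP, Proposition 12].

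### What is new

The theorem is Houdayer's; the contribution here is the proof. For two decompositions $Q_1\otimes N_1=Q_2\otimes N_2$ of the core, we prove the following directly.

> The left action of $N_1$ and the right action of $N_2$ generate a type I factor.

One lemma, applied twice, gives two finite projections in the commutant. Comparing them gives a minimal projection. This short dimension count replaces the intertwining and unitary conjugacy theorems.

The type I factor involves no choices, so it is automatically invariant under the dual flow. Thus there is no conjugating unitary to lift from a corner and no cocycle to split. In place of hyperfiniteness we use only the evident fact that $Q$ is generated by a solvable group of unitaries. I have not found this route in the literature.

For [H, Theorem 0.3], the proof uses only the textbook facts listed in Section 2. For arbitrary full cores it also uses Connes' spectral gap characterization of fullness, as [H] does.

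Several ideas are borrowed. The use of spectral gap is Popa's. Lemma 1 is in substance a special case of [IM, Lemma 5.2], and its last step is the device of [BMO, Proposition 3.2]; we prove it in full. The dimension count is Jones' argument that finite index subfactors have finite-dimensional relative commutants [J]. The formula for the core and the final use of duality are as in [H].

## 2. Standard facts

We write $\lambda(x)$ and $\rho(x)=Jx^*J$ for the left and right actions of a von Neumann algebra on its standard Hilbert space. A flow has a standard implementation by a strongly continuous unitary group, which implements it on both actions [T, Chapter IX].

**(F1) Crossed products** [T, Chapters VIII, X, XII]. Let $\beta$ be a flow on $D$. The dual flow $\hat\beta_s$ on $D\rtimes_\beta\mathbb R$ fixes $D$ and multiplies the canonical unitary at time $t$ by $e^{-ist}$.

- Cocycle conjugate flows have conjugate dual flows.
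- The second dual of $\beta$ is conjugate to $\beta\otimes\operatorname{Ad}(\text{translations})$ on $D\otimes \mathrm B(L^2\mathbb R)$.
- The modular flow of the dual of a $\beta$-invariant weight extends the modular flow of that weight and fixes the canonical unitaries.
- Any two modular flows on an algebra differ by a cocycle. Hence the core with its dual flow is an isomorphism invariant. The core is a factor exactly when the algebra is a III₁ factor.

**(F2)** The crossed product of $L^\infty(X)$ by a free ergodic flow is a factor [T, §XIII.1].

**(F3) Product states.** Let $Q\subset \mathrm B(K)$ be a factor, and let $\omega,\omega'$ be states on $Q,Q'$. Some state $\psi$ on $\mathrm B(K)$ satisfies $\psi(xy)=\omega(x)\omega'(y)$ for $x\in Q$, $y\in Q'$. Indeed, multiplication is injective on the algebraic tensor product of $Q$ and $Q'$, and product states are continuous for every C\*-norm [T, §IV.4].

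**(F4) The Powers–Størmer inequality.** For positive $h,k$ in the $L^1$-space of a semifinite trace, $\|h^{1/2}-k^{1/2}\|_2^2\le\|h-k\|_1$ [Ha, Lemma 2.10].

**(F5) Modules** [T, Chapter V], [J, §2]. Two separable modules over a factor are isomorphic if both commutants are infinite. If a II₁ factor $N$ acts on $K$ with $0<\dim_NK<\infty$, then $N'$ is a II₁ factor and $\dim_{N'}K=1/\dim_NK$. Restricting the action to a II₁ subfactor does not decrease the dimension.

**(F6) Wigner–Bargmann** [B]. Every flow on $\mathrm B(K)$ has the form $\operatorname{Ad}V_s$ for a strongly continuous one-parameter unitary group $V$.

### Spectral gap

A II₁ factor $(N,\tau)$ has *spectral gap* if there are unitaries $v_1,\dots,v_k\in N$ and $c>0$ such that
$$\sum_j\|v_jx-xv_j\|_2^2\ \ge\ c\,\|x-\tau(x)1\|_2^2\qquad(x\in N).\tag{1}$$
Every full II₁ factor has spectral gap [C, Theorem 2.1]. So a full II∞ factor is the tensor product of $\mathrm B(\ell^2)$ and a II₁ factor with spectral gap.

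For $L(\mathbb F_\infty)$, the following argument of Murray and von Neumann [MvN] suffices. Suppose (1) fails for two free generators $a,b$. Then there are unit vectors $\xi_n\in\ell^2(\mathbb F_\infty\setminus\{1\})$ that are asymptotically invariant under conjugation by $a$ and $b$. A weak\* limit point of $|\xi_n|^2$ is a mean $m$ on $\mathbb F_\infty\setminus\{1\}$ invariant under these conjugations. Let $S$ be the set of reduced words beginning with $a^{\pm1}$. The sets $S$ and $aSa^{-1}$ cover $\mathbb F_\infty\setminus\{1\}$, while $S$, $bSb^{-1}$ and $b^{-1}Sb$ are disjoint. Thus $1/2\le m(S)\le1/3$, a contradiction.

## 3. The type I factor

In this section
$$\mathcal M=Q_1\otimes N_1=Q_2\otimes N_2,$$
where each $Q_i$ is a factor generated by a solvable group of unitaries, and each $(N_i,\tau_i)$ is a II₁ factor with spectral gap. On $H=L^2(\mathcal M)$, put
$$\mathcal F=\lambda(N_1)\vee\rho(N_2).$$
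This algebra commutes with $\lambda(Q_1)$ and $\rho(Q_2)$. Its centre therefore commutes with $\lambda(\mathcal M)\vee\rho(\mathcal M)=\mathrm B(H)$, so $\mathcal F$ is a factor.

For a projection $p\in\mathcal F'$, the space $pH$ is an $N_1$–$N_2$-bimodule. Let $d_i(p)$ be its dimension over $N_i$.

**Lemma 1.** *There is a nonzero projection $p\in\mathcal F'$ with $d_2(p)<\infty$.*

*Proof.* Write $H=L^2(Q_2)\otimes L^2(N_2)$ and put
$$\mathcal B=\rho(N_2)'=\mathrm B(L^2Q_2)\otimes N_2 .$$
Its tensor product trace $\operatorname{Tr}$ measures dimension over $N_2$. We identify $\mathcal M$ with $\lambda(\mathcal M)\subset\mathcal B$, so that $L^2(\mathcal B)$ is an $\mathcal M$-bimodule.

It suffices to find a nonzero $\eta\in L^2(\mathcal B)$ commuting with $N_1$. Indeed, for small $\varepsilon>0$, the spectral projection $1_{(\varepsilon,\infty)}(|\eta|)\in\mathcal B$ is then nonzero, has finite trace, and commutes with $N_1$. Fix $v_1,\dots,v_k\in N_1$ and $c$ as in (1).

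*Step 1. The C\*-algebra $\mathcal C=C^*(\lambda(\mathcal M),\rho(\mathcal M))$ has a representation $\pi$ on $L^2(\mathcal B)$ with $\pi(\lambda(x)\rho(y))\eta=x\eta y$.*

Let $\xi\in L^2(Q_2)$ be a cyclic unit vector, $\omega$ its state on $Q_2$, and $p_\xi$ the projection onto $\mathbb C\xi$. Then $f=p_\xi\otimes1$ is a cyclic vector for the $\mathcal M$-bimodule $L^2(\mathcal B)$.

By (F3), choose a state $\psi$ on $\mathrm B(L^2Q_2)$ with $\psi(\lambda(a)\rho(a'))=\omega(a)\omega(a')$ for $a,a'\in Q_2$. Let $W:L^2(Q_2)\to H$ be the isometry $\zeta\mapsto\zeta\otimes\hat1$, and define the state $\Psi(T)=\psi(W^*TW)$ on $\mathcal C$. We claim that
$$\Psi(\lambda(x)\rho(y))=\langle xfy,f\rangle\qquad(x,y\in\mathcal M).\tag{2}$$
For $x=a\otimes b$ and $y=a'\otimes b'$, both sides equal $\omega(a)\omega(a')\tau_2(bb')$. Moreover, $W^*\lambda(x)W=\lambda((\mathrm{id}\otimes\tau_2)(x))$ for every $x\in\mathcal M$, and likewise for $\rho$. Hence $\Psi\circ\lambda=\Psi\circ\rho=\omega\otimes\tau_2$ is normal. By Cauchy–Schwarz, the left side of (2) is normal in each variable separately. So is the right side, and (2) follows.

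Thus the GNS representation of $\Psi$ is the required $\pi$.

*Step 2. There are unit vectors $\eta_n\in L^2(\mathcal B)$ with $\|v_j\eta_n-\eta_nv_j\|_2\to0$ for all $j$.*

Let $G$ be a solvable group of unitaries generating $\rho(Q_2)$. Average $gTg^*$ over $g\in G$ with an invariant mean. This gives a unital positive $\mathcal M$-bimodule map
$$E:\mathcal B\to\mathcal B\cap\rho(Q_2)'=\mathcal M .$$
For any normal state $\omega_1$ on $Q_1$, the state $(\omega_1\otimes\tau_1)\circ E$ on $\mathcal B$ is invariant under each $\operatorname{Ad}v_j$.

Normal states are weak\* dense among all states. So $0$ lies in the weak closure of the convex set
$$\{(v_jhv_j^*-h)_{j\le k}\ :\ h\in L^1(\mathcal B)_+,\ \operatorname{Tr}h=1\}\subset L^1(\mathcal B)^k,$$
and hence in its norm closure. Choose such densities $h_n$ with $\|v_jh_nv_j^*-h_n\|_1\to0$ for all $j$. By (F4), the vectors $\eta_n=h_n^{1/2}$ have the required property.

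*Step 3. Conclusion.*

Let $\Delta=\sum_j|\lambda(v_j)-\rho(v_j)|^2\in\mathcal C$. Let $e$ be the projection of $H=L^2(Q_1)\otimes L^2(N_1)$ onto $L^2(Q_1)\otimes\hat1$. By the definition of $e$ and by (1),
$$\lambda(x)e=\rho(x)e\quad(x\in N_1),\qquad \Delta\ge c(1-e).\tag{3}$$
So $e$ is the spectral projection of $\Delta$ at the isolated point $0$, and $e\in\mathcal C$.

Apply $\pi$ to (3). Since $\langle\pi(\Delta)\eta_n,\eta_n\rangle\to0$, the inequality forces $\pi(e)\ne0$. By the equality, every vector in the range of $\pi(e)$ commutes with $N_1$. ∎

**Proposition 2.** *The factor $\mathcal F=\lambda(N_1)\vee\rho(N_2)$ is of type I. The same holds if the $N_i$ are instead full II∞ factors.*

*Proof.* Lemma 1 gives a nonzero projection $p\in\mathcal F'$ with $d_2(p)<\infty$. Exchanging the two decompositions and conjugating by $J$, we also get a nonzero projection $q\in\mathcal F'$ with $d_1(q)<\infty$. Since $\mathcal F'$ is a factor, one of $p,q$ is subequivalent to the other. Call that one $r$. Then $d_1(r)$ and $d_2(r)$ are both finite.

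Let $s\le r$ be a nonzero projection in $\mathcal F'$. On $sH$, the factor $\lambda(N_1)$ lies in the commutant of $\rho(N_2)$. By (F5),
$$d_1(s)\ \ge\ \frac1{d_2(s)}\ \ge\ \frac1{d_2(r)} .$$
So $r$ dominates at most $d_1(r)d_2(r)$ mutually orthogonal nonzero projections of $\mathcal F'$. Hence $\mathcal F'$ has a minimal projection, and both $\mathcal F'$ and $\mathcal F$ are of type I.

In the II∞ case, write $N_i=D_i\otimes N_i^0$, where $D_i\cong \mathrm B(\ell^2\mathbb Z)$ and $N_i^0$ is a II₁ factor with spectral gap. The diagonal unitaries and the shift generate a solvable group, which generates $D_i$. So the first part applies to $\mathcal M=(Q_i\otimes D_i)\otimes N_i^0$. Then $\mathcal F$ is generated by the three commuting type I factors $\lambda(D_1)$, $\rho(D_2)$ and $\lambda(N_1^0)\vee\rho(N_2^0)$, and is therefore a type I factor. ∎

## 4. Proof of the theorem

Suppose that $P_1\cong P_2$ and that the $\gamma^i$ are conjugate. By (F1), the two diagonal flows are cocycle conjugate, so their crossed products are isomorphic. It remains to identify the type and to prove the converse.

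### The core

Put $Q=A\rtimes_\gamma\mathbb R$, with canonical unitaries $u_t$. By (F2) it is a factor, and it is generated by the solvable group $\{au_t: a\in\mathcal U(A),\ t\in\mathbb R\}$. It is infinite: otherwise its unique tracial state would be $\hat\gamma$-invariant, so would vanish on $u_t$ for $t\ne0$, contradicting continuity at $t=0$.

Apply (F1) to the invariant weight $\mu\otimes\varphi$ on $A\otimes P$. It shows that the core of $M(\gamma,P)$ is $(A\otimes P)\rtimes\mathbb R^2$, where $(t,r)$ acts by $\gamma_t\otimes\sigma_{t+r}$. The dual flow $\theta_s$ fixes $A\otimes P$ and multiplies the unitary at $(t,r)$ by $e^{-isr}$.

In the coordinates $(t,t')=(t,t+r)$, the action is the product action $\gamma_t\otimes\sigma_{t'}$, and $e^{-isr}=e^{ist}e^{-ist'}$. So the core and its dual flow are
$$Q\otimes N,\qquad\theta_s=\hat\gamma_{-s}\otimes\hat\sigma_s .\tag{4}$$
This is a factor, so $M(\gamma,P)$ is a type III₁ factor.

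### Splitting the Hilbert space

Assume $M(\gamma^1,P_1)\cong M(\gamma^2,P_2)$, and identify the two cores with their dual flows. By (4), we obtain one factor
$$\mathcal M=Q_1\otimes N_1=Q_2\otimes N_2$$
with one flow $\theta$ that preserves all four subfactors.

By Proposition 2, we can write
$$L^2(\mathcal M)=K\otimes L,\qquad\mathcal F'=\mathrm B(K)\otimes1,\qquad\mathcal F=1\otimes \mathrm B(L).$$
So $\lambda(Q_1)$ and $\rho(Q_2)$ act on $K$, while $\lambda(N_1)$ and $\rho(N_2)$ act on $L$. Each pair consists of mutual commutants:
$$\mathcal F'\cap\rho(Q_2)'=\lambda(Q_1),\qquad\mathcal F\cap\rho(N_2)'=\lambda(N_1).\tag{5}$$
Indeed, an element of either left side commutes with both $\rho(Q_2)$ and $\rho(N_2)$, so it is $\lambda(x)$ for some $x\in\mathcal M$. In the first case $x\in N_1'\cap\mathcal M=Q_1$. In the second, $x\in Q_1'\cap\mathcal M=N_1$. The reverse inclusions are clear.

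### Reading off the flows

By (5), the right $Q_2$-module $K$ has infinite commutant. By (F5), we may identify it with the right module $L^2(Q_2)$. Then (5) says that the left action of $Q_1$ on $K$ is given by an isomorphism $\kappa:Q_1\to Q_2$.

Let $U_s$ be the standard implementation of $\theta_s$ on $L^2(\mathcal M)$. Since $\theta$ preserves $N_1$ and $N_2$, the flow $\operatorname{Ad}U_s$ preserves $\mathcal F$ and $\mathcal F'$. By (F6), its restriction to $\mathrm B(K)$ is $\operatorname{Ad}V_s$ for a strongly continuous unitary group $V$.

Let $V^0_s$ be the standard implementation of $\theta_s|_{Q_2}$ on $K=L^2(Q_2)$. The groups $V$ and $V^0$ induce the same flow on $\rho(Q_2)$, so $w_s=V_sV^0_{-s}$ lies in $Q_2$. The map $s\mapsto w_s$ is strongly continuous, and by its definition
$$w_{s+t}=w_s\theta_s(w_t),\qquad\kappa(\theta_s(x))=w_s\,\theta_s(\kappa(x))\,w_s^*\quad(x\in Q_1).$$
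Thus $\theta|_{Q_1}$ and $\theta|_{Q_2}$ are cocycle conjugate. The same argument on $L$ shows that $\theta|_{N_1}$ and $\theta|_{N_2}$ are cocycle conjugate.

By (4), the flows $\hat\gamma^1$ and $\hat\gamma^2$ are cocycle conjugate. By (F1), the flows $\gamma^i\otimes\operatorname{Ad}(\text{translations})$ on $A_i\otimes \mathrm B(L^2\mathbb R)$ are then conjugate. Restricting to the centres $A_i$ shows that $\gamma^1$ and $\gamma^2$ are conjugate.

Likewise, $\hat\sigma^1$ and $\hat\sigma^2$ are cocycle conjugate, so $P_1\otimes \mathrm B(L^2\mathbb R)\cong P_2\otimes \mathrm B(L^2\mathbb R)$. Since the $P_i$ are of type III, $P_1\cong P_2$. ∎

## 5. Remarks

**The notation of [H].** Theorem 2.1 of [H] concerns an algebra $N\,{}_\alpha\!\bowtie_\gamma A$, where $\alpha$ is a trace-scaling flow on a full II∞ factor $N$. By [T, §XII.1], such a pair $(N,\alpha)$ is the core, with its dual flow, of the III₁ factor $P=N\rtimes_\alpha\mathbb R$. Cocycle conjugacy of the flows $\alpha$ is equivalent to isomorphism of the factors $P$.

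After a Fourier transform, $N\,{}_\alpha\!\bowtie_\gamma A$ is by definition generated by the canonical copy of $A$ in $Q$ and the transforms of the multiplication operators $s\mapsto\alpha_{-s}(x)$, for $x\in N$. With the tensor factors ordered as in (4), an element $x\in P$ gives $1\otimes x$, and the canonical unitary $z_t\in N$ gives $u_{\pm t}\otimes z_t$.

On the other hand, $A\otimes P$ and the $u_t\otimes z_t$ generate $M(\gamma,P)$ inside its core (4). So the two algebras agree up to a reversal of time in $\gamma$. The sign depends only on the Fourier convention, and reversing both $\gamma^1$ and $\gamma^2$ does not affect the theorem.

**The transitive flow.** For $\mathbb R$ acting on itself by translations, $Q=\mathrm B(L^2\mathbb R)$ is of type I. The proof in [H] takes $Q$ to be the hyperfinite II∞ factor, so it would need a separate argument in this case. The proof above covers it without change.

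**Unique McDuff decomposition as a by-product.** In Section 4, the identifications $K\cong L^2(Q_2)$ and $L\cong L^2(N_2)$ do not use the flow. Their tensor product is a unitary on $L^2(\mathcal M)$ commuting with $\rho(\mathcal M)$. It is therefore a unitary $u\in\mathcal M$, and (5) gives $uQ_1u^*=Q_2$ and $uN_1u^*=N_2$. The hyperfinite II∞ factor is generated by a solvable group of unitaries: use Pauli matrices for $R$, and diagonal unitaries with the shift for $\mathrm B(\ell^2\mathbb Z)$. So we also recover the II∞ form of Popa's theorem, [H, Theorem 0.2].
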